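\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\eb}{\epsilon_b}
\newcommand{\en}{\epsilon_n}
\newcommand{\ef}{\epsilon_f}
\newcommand{\es}{\epsilon_s}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\gd}[1]{\mathsf{#1}}

\title{Dynamic Combinatorial Assignment\\ with Nearly Optimal Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
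Agents with arbitrary preferences over bundles of $m$ goods arrive in random order and must be served at once, without money. Nguyen, Teytelboym and Vardi gave an online mechanism that reaches a dynamic approximate competitive equilibrium from equal incomes (DACEEI) with probability $1-1/n$. For fixed error terms it needs capacities of order $(\tau+\sqrt n)\log n$, where $n$ is the number of agents and $\tau$, the number of types, can be doubly exponential in $m$. We show that capacities of order $m\log m+\log n$ suffice when budgets may differ by $\Theta(1/m)$. Our mechanism keeps their fairness guarantee and is exactly group-strategyproof. We also prove that every online mechanism needs capacities of order $m+\log n$, even if incentives are ignored. When $n$ is large and the fraction of exempt agents is at most the clearing error, our bounds match up to an absolute constant, including their dependence on the error terms.
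\end{abstract}

\section{Introduction}

A resettlement agency, a daycare system or an airport has to commit resources to each applicant before it knows who will come next, and it usually cannot charge for them. \citet{NTV23} proposed a pseudomarket solution for such problems, the \emph{dynamic approximate competitive equilibrium from equal incomes} (DACEEI). After an initial $\en$ fraction of the agents, everyone buys a favorite bundle at one common price vector with a budget in $[1-\eb,1]$, and cumulative consumption tracks supply up to a factor $1\pm\ef$ in every period.

Their \emph{online combinatorial assignment mechanism} (OCAM) learns prices from the first arrivals. It is group-strategyproof up to one object, and envy-free up to one object outside the sample. Under random arrivals it yields a DACEEI with probability $1-1/n$, provided that every capacity is at least of order
\begin{equation}\label{eq:old}
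\frac{\tau\log(\en\ef n)+\log m+\sqrt n\log n}{\en\ef^3}.
\end{equation}
Here $n$, $m$ and $\tau$ count agents, goods and preference types. This is a demanding requirement. If no two agents have the same ranking, then \eqref{eq:old} exceeds $n$, and the guarantee covers only markets in which nothing is scarce.

This paper asks how large the capacities really have to be. We give a variant of the OCAM that is exactly group-strategyproof and needs only capacities of order
\begin{equation}\label{eq:new}
\frac{m\Lambda+\log n}{\en\ef^3},
\qquad\text{where }\ \Lambda=\min\Big\{m,\ \log\frac{4m}{\eb\en\ef}\Big\}
\end{equation}
(Theorem~\ref{thm:upper}). Conversely, when $\en\le\ef$, every online mechanism needs capacities of order
\begin{equation}\label{eq:low}
\frac{m}{\en\ef^2}+\frac{\log n}{\en\ef^3}
\end{equation}
(Theorem~\ref{thm:lower}). So the right dependence on the number of goods is linear, up to the logarithm $\Lambda$. Once $\log n\ge m\Lambda$, the two bounds agree up to an absolute constant. For smaller $n$ we leave a factor $\Lambda/\ef$ between the coefficients of $m$.

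The main obstacle to \eqref{eq:new} is that prices can divide the bundles into affordable and unaffordable ones in $2^{\Theta(m^2)}$ ways. A union bound over prices therefore leads to capacities of order $m^2$. We get below this in two steps.

First, we draw all budgets from a single truncated exponential distribution. Expected demand can still react sharply to tiny price changes, but we show that it obeys the law of demand up to a controlled error. Second, we perturb the supply of the sample market at random. The approximate law of demand implies that the perturbed market has, in expectation, few enough equilibria that it is unlikely for any of them to misrepresent the population.

For \eqref{eq:low}, we build an economy in which every DACEEI sells almost as much as possible of one of two rival goods. The mechanism must therefore identify the right good after only $O(\en\ef n)$ arrivals. We then hide the answer at the end of a path of exponential length. Each informed agent knows almost all of the path, and the population knows all of it. A sample of $o(m)$ informed agents, however, sees only disconnected pieces and cannot tell which piece comes last.

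\subsection{Related literature}

The first strand of related work concerns pseudomarkets. The DACEEI extends the static approximate equilibrium of \citet{Budish11}, and \eqref{eq:old} is the only capacity bound for it that we know of. The two-phase design of our mechanism is that of \citet{NTV23}. The use of a common continuous budget distribution, and the existence of prices that then clear the market in expectation, come from the static analysis of \citet{NTV25}. \citet{Hashimoto18} gives exactly strategyproof approximations of large-market mechanisms. \citet{Highsmith26} studies an online pseudomarket with unit demand and a known arrival distribution.

The second strand learns prices from samples. \citet{AWY14} learn dual prices once for an online linear program, with capacities of order $m\log(n/\epsilon)/\epsilon^3$. \citet{Hsu16} give generalization bounds for Walrasian prices that are nearly linear in $m$. Both papers concern quasilinear demand, which has no income effects. \citet{Dutting24} learn prices defined by a fixed point through uniform convergence, with a number of samples quadratic in $m$; our proof for the case $\Lambda=m$ is the same kind of standard counting argument. For online packing programs, capacities logarithmic in $m$ suffice \citep{KRTV14}. Theorem~\ref{thm:lower} rules out such a bound for the DACEEI.

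Finally, our proofs adapt several known ideas. \citet{Hildenbrand83} showed that a decreasing income density yields the law of demand, and Lemma~\ref{lem:law} is a quantitative version of his argument for indivisible goods. We count equilibria in the manner of the Kac--Rice formula \citep{AW09}. Hiding a fixed point at the end of a path goes back to \citet{HPV89}, and \citet{Rubinstein16} placed the vertices of such a path at codewords. \citet{OPR16} simulated logic gates in Budish's market to prove computational hardness. Our lower bound concerns information and allows unlimited computation.

\section{Model}

We use the model of \citet{NTV23}. The set $M$ contains $m$ goods, and good $j$ has capacity $c^j\in\mathbb N$. The set $N$ contains $n$ agents. Agent $i$ has a set $\Psi_i\subseteq\{0,1\}^m$ of feasible bundles and a strict ranking $\succ_i$ of it. The empty bundle $\mathbf 0$ is feasible and is ranked last, and infeasible bundles are worse still. The pair $(\Psi_i,\succ_i)$ is the agent's \emph{type}, and $\tau$ is the number of distinct types in the economy. At prices $\p\in\RR^m_+$ and budget $b$, agent $i$ demands
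\[
\x_i(\p,b)=\max\nolimits_{\succ_i}\{\x\in\Psi_i:\ \p\cdot\x\le b\}.
\]

Agents arrive one at a time and report their types. An \emph{online mechanism} knows $n$, the goods and the capacities. It gives the $k$th arrival a feasible bundle $\hat\x_k$ that depends only on the first $k$ reports and on its own randomness.\footnote{The formal definition in \citet{NTV23} compares different orderings of one population. We make explicit their informal requirement, which the OCAM meets, that preferences are unknown before agents arrive. This matters for Theorem~\ref{thm:lower}.} When discussing outcomes, we number agents by arrival. All logarithms are natural.

\section{DACEEI}

Throughout, $\en,\ef\in(0,1)$, $0<\eb<1/m$ and $\es=\en\ef/4$.

\begin{definition}[\citealp{NTV23}]\label{def:daceei}
Feasible bundles $\hat\x_k$, budgets $\hat b_k$ and prices $\hat\p\in\RR_+^m$ form an \emph{$(\eb,\en,\ef)$-DACEEI} if, for every integer $k\in[\en n,n]$ and every good $j$,
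\begin{enumerate}[label=(\roman*)]
\item $\hat\x_k=\x_k(\hat\p,\hat b_k)$;
\item $1-\eb\le\hat b_k\le1$;
\item $\sum_{i\le k}\hat x_i^j\le(1+\ef)kc^j/n$;
\item $\sum_{i\le k}\hat x_i^j\ge(1-\ef)kc^j/n$ if $\hat p^j>0$.
\end{enumerate}
\end{definition}

An allocation is \emph{envy-free up to one object} (EF1) for a set of agents if each of them weakly prefers her own bundle to that of any other, after at most one good is removed from the latter.

\section{Implementation of DACEEI}

\subsection{Random budgets}

Budgets are drawn from the distribution on $[1-\eb,1]$ with distribution function
\begin{equation}\label{eq:G}
G(b)=\frac{e^{\kappa(b-1+\eb)}-1}{n},\qquad \kappa=\frac{\log(n+1)}{\eb}.
\end{equation}
We set $G=0$ below this interval and $G=1$ above it. Let $d_i(\p)=\E_{b\sim G}[\x_i(\p,b)]$ be expected demand, and let $D_S=\sum_{i\in S}d_i$ for $S\subseteq N$. We say that $\p$ \emph{clears $S$ at supply $\z$} if $D_S^j(\p)\le z^j$ for all $j$, with equality whenever $p^j>0$.

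List $\Psi_i$ from worst to best as $\mathbf 0=\y_0,\y_1,\dots$, and put $e_k(\p)=\min_{l\ge k}\p\cdot\y_l$. The agent obtains $\y_k$ or better exactly when $b\ge e_k(\p)$. Hence
\begin{equation}\label{eq:demand}
d_i(\p)=\sum_{k\ge1}\big(1-G(e_k(\p))\big)(\y_k-\y_{k-1}),
\end{equation}
and $d_i$ is Lipschitz. The next lemma is a case of the existence theorem of \citet{NTV25}.

\begin{lemma}\label{lem:exist}
If all $z^j>0$, then some price vector clears $S$ at $\z$, and all such vectors lie in $[0,1)^m$.
\end{lemma}

\begin{proof}
If $p^j\ge1$ then $D_S^j(\p)=0<z^j$, which gives the second claim. By Brouwer's theorem, some $\p$ equals the projection of $\p+D_S(\p)-\z$ onto $[0,1]^m$. By the same observation no coordinate of $\p$ is $1$, so $\p$ clears $S$.
\end{proof}

\subsection{The perturbed OCAM}

Let $s=\lfloor\es n\rfloor$, $\eta=\ef/8$ and $t^j=sc^j/n$. The \emph{perturbed OCAM} runs as follows.
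\begin{enumerate}
\item Before anyone arrives, draw each $z^j$ independently and uniformly from $[(1-3\eta)t^j,(1-2\eta)t^j]$.
\item Serve the first $s$ agents, the \emph{sample} $S$, by serial dictatorship, using at most $t^j$ units of each good $j$.
\item Post prices $\hat\p$ that clear $S$ at $\z$, selected by any fixed measurable rule. (If $s=0$, post $\hat\p=\mathbf 0$.)
\item Give each later agent $k$ an independent budget $\hat b_k\sim G$ and the bundle $\x_k(\hat\p,\hat b_k)$.
\end{enumerate}
It differs from the OCAM in two ways: budgets do not depend on reports, and the sample is cleared at a random supply.

\subsection{Properties of the perturbed OCAM}

\begin{definition}
A mechanism is (weakly) \emph{group-strategyproof} if, for every arrival order and every realization of its randomness, no group of agents has a joint misreport that makes all its members strictly better off.
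\end{definition}

In particular, truthful reporting is a dominant strategy. \citet{NTV23} instead require \emph{group-strategyproofness up to one object}. This means that for every joint misreport, either some member weakly prefers every bundle she might get by truthtelling to every bundle she might get under the misreport, or all members do once at most one good is removed from the latter bundle.

\begin{assumption}\label{ass:order}
The arrival order is a uniformly random permutation of $N$.
\end{assumption}

\begin{assumption}\label{ass:cap}
For a sufficiently large absolute constant $C$,
\[
\min_jc^j\ge C\,\frac{\Gamma+\log(mn)}{\en\ef^3},
\qquad\text{where }\ \Gamma=\min\Big\{\tau,\ m^2,\ m\log\frac{m}{\eb\es}\Big\}.
\]
\end{assumption}

Since $\Gamma=\min\{\tau,m\Lambda\}$, this asks for no more than \eqref{eq:old} or \eqref{eq:new}, up to the constant.

\begin{theorem}\label{thm:upper}
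In every economy, the perturbed OCAM is
\begin{enumerate}[label=(\alph*)]
\item group-strategyproof and, for each draw of $\z$, also group-strategyproof up to one object;
\item EF1 for at least a $1-\es$ fraction of the agents.
\end{enumerate}
Under Assumptions~\ref{ass:order} and~\ref{ass:cap}, with probability at least $1-1/n$ its outcome is an $(\eb,\en,\ef)$-DACEEI in which condition (iii) holds without the factor $1+\ef$. In particular, no capacity is then exceeded.
\end{theorem}

\subsection{How large must capacities be?}

Our second theorem imposes no incentive constraints. It even allows the mechanism to choose prices and budgets after the last arrival.

\begin{theorem}\label{thm:lower}
There is an absolute constant $\alpha>0$ with the following property. Suppose that $m\ge5$, that $\epsilon:=\max\{\en,\ef\}\le\alpha$, and that $n\ge(m/(\en\epsilon))^4$. Then there are capacities with
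\[
\min_jc^j\ge\alpha\Big(\frac{m}{\en\epsilon^2}+\frac{\log n}{\en\epsilon^3}\Big)
\]
such that, under Assumption~\ref{ass:order}, every online mechanism fails to produce an $(\eb,\en,\ef)$-DACEEI with probability greater than $1/n$ on some preference profile. If $m\ge1/\alpha$, the same holds with failure probability $1/5$ when the second term is dropped.
\end{theorem}

The linear term is a cost of learning. A designer who knew the population could post prices that clear $N$ at the true capacities. By the Chernoff bound (Fact~\ref{f:chernoff}), capacities of order $\log(mn)/(\en\ef^2)$ would then be enough.

\section{Conclusion}

For fixed error terms, an online pseudomarket needs a number of copies of each good that is roughly the number of goods, however varied the preferences are. Exact incentives and fairness are available at that scale.

Three questions remain open. The first is to close the factor $\Lambda/\ef$ between the coefficients of $m$ in \eqref{eq:new} and \eqref{eq:low}. The second is the best dependence on $\ef$ when $\en$ is much larger than $\ef$. The third concerns small bundles. Our lower bound uses bundles of $\Theta(m)$ goods, and smaller capacities may suffice when bundle sizes are bounded.

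\appendix
\begin{center}{\bf\Large APPENDIX}\end{center}

\section{Concentration Inequalities and Other Tools}

\begin{fact}[Chernoff bound]\label{f:chernoff}
Let $X$ be a sum of independent $[0,1]$-valued variables, or the number of heads when coins sampled without replacement from a collection of biased coins are tossed independently. If $\E X\le\mu$ and $0<\theta\le1$, then $\Pr[|X-\E X|\ge\theta\mu]\le2e^{-\theta^2\mu/3}$.
\end{fact}

The usual proof needs only $\E e^{aX}\le\exp((e^a-1)\E X)$ for real $a$. In the second case this follows from Maclaurin's inequality.

\begin{fact}[Hypercontractivity; \citealp{OD14}, Theorems 10.21 and 10.22]\label{f:hyper}
If $P$ is a polynomial of degree at most $m$ in independent Bernoulli$(q)$ variables and $q\le1/2$, then $(\E P^2)^{1/2}\le(3/\sqrt q)^m\,\E|P|$.
\end{fact}

\begin{fact}[\citealp{GN65}; \citealp{MR73}]\label{f:GN}
Let $H$ be a smooth map from a box in $\RR^k$ to $\RR^k$. If all principal minors of its Jacobian are positive everywhere, then for any $\p\ne\p'$ there is a $j$ with $(p^j-p'^j)(H^j(\p)-H^j(\p'))>0$.
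\end{fact}

\begin{fact}[Area formula; \citealp{EG92}]\label{f:area}
If $H$ is a Lipschitz map from a box in $\RR^k$ to $\RR^k$ and $B$ is a measurable subset of the box, then $\mathrm{vol}\,H(B)\le\int_B|\det\nabla H|$. Equality holds if $H$ is injective.
\end{fact}

\begin{fact}[Bretagnolle--Huber inequality; \citealp{Tsy09}]\label{f:BH}
The two error probabilities of any test between distributions with Kullback--Leibler divergence $K$ sum to at least $e^{-K}/2$.
\end{fact}

\section{Proof of Theorem~\ref{thm:upper}}

We begin with parts (a) and (b). Fix the order and the randomness. Each agent receives her reported favorite from a menu that depends only on earlier reports. So the earliest member of a deviating group cannot gain, and the mechanism is group-strategyproof.

Next we use the argument of \citet{Budish11}. Removing the most expensive good from a nonempty bundle of cost at most $1$ leaves a cost of at most $1-1/m<1-\eb$. Every agent outside the sample can afford what is left, so she weakly prefers her own bundle. This gives (b).

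Finally, fix $\z$. If a deviating group meets the sample, its earliest member faces a deterministic menu that the misreport does not change. Otherwise prices do not change, and the argument for (b) applies to every member and all pairs of budgets. This completes (a).

We turn to market clearing. If $s=0$, then Assumption~\ref{ass:cap} gives $c^j\ge1/\es>n$, and zero prices work. So let $s\ge1$, and put
\[
q=s/n\in[\es/2,\,1/4],\qquad T=\min_jt^j,\qquad\lambda=\kappa m\ge\log(n+1)\ge 1.
\]
Assumption~\ref{ass:cap} gives $T\ge1$ and
\begin{equation}\label{eq:T}
\eta^2T\ge\tfrac{C}{512}\big(\Gamma+\log(mn)\big).
\end{equation}

For nonempty $A\subseteq M$, let $Q_A$ be the set of prices with $0<p^j<1$ for $j\in A$ and $p^j=0$ otherwise. We identify it with an open cube in $\RR^A$. Call $\p\in Q_A$ \emph{regular} if no bundle costs exactly $1-\eb$ or $1$, and bundles of equal cost agree on $A$. Almost every $\p\in Q_A$ is regular. At regular prices, define the $A\times A$ matrices
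\[
J_S(\p)=-\big(\partial D_S^j/\partial p^k\big)_{j,k\in A},\qquad
W_S(\p)=\mathrm{diag}\big(t^j+D_S^j(\p)\big)_{j\in A}.
\]

\subsection{Step 1: An approximate law of demand}

\begin{lemma}\label{lem:law}
For every $S\subseteq N$, every regular $\p\in Q_A$ and every $\bv\in\RR^A$,
\begin{equation}\label{eq:law}
\bv^{\top}J_S\bv\ge-\tfrac\lambda2\,\bv^{\top}W_S\bv .
\end{equation}
\end{lemma}

\begin{proof}
Fix an agent $i$. Let $0=f_0<\dots<f_r$ be the distinct values of the nondecreasing sequence $e_0(\p),e_1(\p),\dots$. Let $\x_l=\y_k$ for the last $k$ with $e_k(\p)=f_l$. Then $\p\cdot\x_l=f_l$, and for $l<r$ the agent demands $\x_l$ with probability $G(f_{l+1})-G(f_l)$.

By regularity, each $e_k$ with value $f_l$ has gradient $\x_l$ in the coordinates $A$. Write $\rho_l=G'(f_l)$ and $a_l=\sum_{j\in A}v^jx_l^j$, and note that $\rho_0=0$. Differentiating \eqref{eq:demand} and telescoping over equal values of $e_k$ gives
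\[
\bv^\top J_{\{i\}}\bv=\sum_{l=1}^r\rho_l(a_l-a_{l-1})a_l
\ge\frac12\sum_{l=1}^r\rho_l(a_l^2-a_{l-1}^2)
\ge-\frac12\sum_{l=0}^{r-1}(\rho_{l+1}-\rho_l)a_l^2 .
\]
By \eqref{eq:G}, the function $G'-\kappa G$ equals $0$ below the budget interval, $\kappa/n$ inside it, and $-\kappa$ above it. Thus $\rho_{l+1}-\rho_l\le\kappa(G(f_{l+1})-G(f_l))$, except for at most one $l$, for which $\kappa/n$ must be added. Also $a_l^2\le m\sum_{j\in A}x_l^j(v^j)^2$ by Cauchy--Schwarz. Therefore
\[
\bv^\top J_{\{i\}}\bv\ge-\frac{\kappa m}2\sum_{j\in A}\Big(d_i^j(\p)+\frac1n\Big)(v^j)^2 .
\]
Sum over $i\in S$ and use $|S|/n\le1\le t^j$.
\end{proof}

\subsection{Step 2: Bounding the volume swept out by demand}

Define $P_S(\p)=\det(J_S+\lambda W_S)$. For fixed regular $\p$, this is a polynomial of degree at most $m$ in the indicators of the events $i\in S$.

\begin{lemma}\label{lem:volume}
For every $S\subseteq N$, we have $P_S\ge|\det J_S|$ at all regular prices, and
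\[
\int_{Q_A}\frac{P_S(\p)}{\det W_S(\p)}\,d\p\le(2\lambda)^m .
\]
\end{lemma}

\begin{proof}
We use the fact that a matrix with positive definite symmetric part has positive principal minors. Let $\tilde J=W_S^{-1/2}J_SW_S^{-1/2}$. By \eqref{eq:law}, $\det(\tilde J+\lambda I)>0$, and for all $\bv$,
\[
\|(\tilde J+\lambda I)\bv\|_2^2=\|\tilde J\bv\|_2^2+2\lambda\,\bv^\top\tilde J\bv+\lambda^2\|\bv\|_2^2\ge\|\tilde J\bv\|_2^2 .
\]
So $\tilde J(\tilde J+\lambda I)^{-1}$ has operator norm at most $1$, which gives the first claim.

For $\theta>0$, define $H_\theta:Q_A\to\RR^A$ by
\[
H_\theta^j(\p)=\theta p^j-\log\big(1+D_S^j(\p)/t^j\big).
\]
Its Jacobian is $W_S^{-1}(J_S+\theta W_S)$. The image of $H_\lambda$ lies in $[-\log(n+1),\lambda]^A$, whose volume is at most $(2\lambda)^m$. By Fact~\ref{f:area}, it remains to show that $H_\lambda$ is injective.

Take $\p\ne\p'$ in a closed box inside $Q_A$. On that box, replace $D_S$ by its convolution with a smooth probability density of small support. Since $D_S$ is Lipschitz, this replaces $J_S$ and $W_S$ by their convolutions, so \eqref{eq:law} still holds. The Jacobian of the smoothed $H_{3\lambda/4}$ is then a positive diagonal matrix times a matrix with positive definite symmetric part. Hence Fact~\ref{f:GN} applies.

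Now shrink the support along a sequence for which the index $j$ in Fact~\ref{f:GN} stays the same. Then $p^j\ne p'^j$, and in the limit
\[
(p^j-p'^j)\big(H^j_{3\lambda/4}(\p)-H^j_{3\lambda/4}(\p')\big)\ge0 .
\]
Adding $\frac\lambda4(p^j-p'^j)^2>0$ shows that $H^j_\lambda(\p)\ne H^j_\lambda(\p')$.
\end{proof}

\subsection{Step 3: From the sample to the population}

Call $\p$ \emph{misleading} for $S$ if $D_S^j(\p)\le t^j$ for all $j$, but $|D_S^j(\p)-qD_N^j(\p)|>\eta t^j$ for some $j$.

\begin{lemma}\label{lem:general}
The posted prices are misleading for the sample with probability at most $1/(2n)$.
\end{lemma}

\begin{proof}
\emph{Case 1: $\Gamma=\min\{\tau,m^2\}$.} Fix $j$. As $\p$ and $b$ vary, the vector $f=(x_i^j(\p,b))_{i\in N}$ takes at most $4^\Gamma$ values. Indeed, it is constant on types, and it is determined by the set of affordable bundles, which is one of at most $2^{m^2+1}$ threshold sets. By Fact~\ref{f:chernoff} and \eqref{eq:T}, except with probability $2m4^\Gamma e^{-\eta^2T/48}\le1/(2n)$, all $j$ and all such $f$ satisfy
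\[
\Big|\sum_{i\in S}f_i-q\sum_{i\in N}f_i\Big|\le\frac\eta4\Big(q\sum_{i\in N}f_i+t^j\Big).
\]
Averaging over $b$ gives $|D_S^j-qD_N^j|\le\frac\eta4(qD_N^j+t^j)$ at all prices. If $D_S^j\le t^j$, this forces $qD_N^j\le2t^j$, so the deviation is less than $\eta t^j$.

\emph{Case 2: $\Gamma=m\log(m/(\eb\es))$.} Put $\beta=2\sqrt{2m}\,(9/\sqrt q)^me^{-\eta^2T/24}$. We have $q,\eta\ge\es/2$ and $m\log\log(n+1)\le m\log m+\log(n+1)$. So for large $C$, \eqref{eq:T} gives
\begin{equation}\label{eq:beta}
\eta^2T/24\ge m\qquad\text{and}\qquad(n+1)\,\beta\,(4\lambda/\eta)^m\le\frac1{2n}.
\end{equation}

For the analysis, let $S$ contain each agent independently with probability $q$, and keep $t^j$ and $\z$ as they are. The actual sample is this set conditioned on $|S|=s$. Since $s$ is the mode of $|S|$, that event has probability at least $1/(n+1)$. By \eqref{eq:beta}, it suffices to prove the following for each of the $2^m$ sets $A\subseteq M$: with probability at most $\beta(2\lambda/\eta)^m$, some misleading price vector with support $A$ clears $S$ at $\z$.

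Fix $\p$, and let $R=\max\{1,\max_jqD_N^j(\p)/t^j\}$. Let $\mathcal E_\p$ be the event that $|D_S^j(\p)-qD_N^j(\p)|\ge\frac\eta2Rt^j$ for some $j\in M$. By Fact~\ref{f:chernoff},
\[
\Pr[\mathcal E_\p]\le2me^{-\eta^2RT/12}.
\]
If $\p$ is misleading, then $\mathcal E_\p$ occurs. This is clear if $R\le2$. If $R>2$, the good that attains $R$ has deviation at least $(R-1)t^j\ge Rt^j/2$. Since $\Pr[\mathcal E_{\mathbf 0}]\le\Pr[\mathcal E_{\mathbf 0}]^{1/2}\le\beta$, this settles $A=\emptyset$.

Now let $A\ne\emptyset$ and let $\p\in Q_A$ be regular. Cauchy--Schwarz and Fact~\ref{f:hyper}, applied to the nonnegative polynomial $P_S$, give
\[
\E[P_S\mathbf 1_{\mathcal E_\p}]\le(3/\sqrt q)^m\sqrt{2m}\,e^{-\eta^2RT/24}\,\E[P_S]\le\frac{\beta}{2(3R)^m}\,\E[P_S].
\]
The last step uses $(R-1)\eta^2T/24\ge m\log R$. As $\beta\le1$, at least half of $\E[P_S]$ comes from outside $\mathcal E_\p$. There we have $\det W_S\le(3R)^m\prod_{j\in A}t^j$. Hence
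\begin{equation}\label{eq:key}
\E[P_S\mathbf 1_{\mathcal E_\p}]\le\beta\,\E\Big[\frac{P_S}{\det W_S}\Big]\prod_{j\in A}t^j .
\end{equation}

Let $B_S\subseteq Q_A$ be the set of prices that are misleading for $S$. If one of them clears $S$ at $\z$, then $(z^j)_{j\in A}$ lies in the image of $B_S$ under $(D_S^j)_{j\in A}$. This random vector is independent of $S$ and has density at most $\prod_{j\in A}(\eta t^j)^{-1}$. By Fact~\ref{f:area}, Lemma~\ref{lem:volume} and \eqref{eq:key}, the probability is at most
\[
\frac{\E\int_{B_S}|\det J_S|\,d\p}{\prod_{j\in A}\eta t^j}
\le\frac{\int_{Q_A}\E[P_S\mathbf 1_{\mathcal E_\p}]\,d\p}{\prod_{j\in A}\eta t^j}
\le\frac{\beta}{\eta^m}\,\E\int_{Q_A}\frac{P_S}{\det W_S}\,d\p
\le\beta\Big(\frac{2\lambda}\eta\Big)^m.\qedhere
\]
\end{proof}

\subsection{Step 4: Clearing in every period}

Condition on $S$ and $\z$, and suppose that $\hat\p$ is not misleading. Since $D_S^j(\hat\p)\le z^j\le t^j$, all goods satisfy $|D_S^j(\hat\p)-qD_N^j(\hat\p)|\le\eta t^j$. Let $\mu^j=D^j_{N\setminus S}(\hat\p)/(n-s)$. Then
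\[
\Big|\mu^j-\frac{D_S^j(\hat\p)}s\Big|=\frac{n\,|qD_N^j(\hat\p)-D_S^j(\hat\p)|}{s(n-s)}\le\frac{4\eta}3\cdot\frac{c^j}n .
\]
So $\mu^j\le(1-\frac23\eta)c^j/n$ for every $j$, and $\mu^j\ge(1-\frac{13}3\eta)c^j/n$ whenever $\hat p^j>0$.

Let $k\ge\en n$, so that $s\le\ef k/4$ and $k-s\ge s$. The remaining agents arrive in random order with independent budgets. By Fact~\ref{f:chernoff}, the sum $\sum_{i=s+1}^k\hat x_i^j$ is within $\frac23\eta(k-s)c^j/n$ of $(k-s)\mu^j$, except with probability $2e^{-4\eta^2T/27}$. By \eqref{eq:T}, this holds for all $j$ and $k$ at once with probability at least $1-1/(2n)$.

The sample consumes at most $sc^j/n$, so on this event $\sum_{i\le k}\hat x_i^j\le kc^j/n$. If $\hat p^j>0$, then also
\[
\sum_{i\le k}\hat x_i^j\ge(1-5\eta)\Big(1-\frac{\ef}4\Big)\frac{kc^j}n\ge(1-\ef)\frac{kc^j}n .
\]
Conditions (i) and (ii) of Definition~\ref{def:daceei} hold by construction. Together with Lemma~\ref{lem:general}, this proves Theorem~\ref{thm:upper}.\qed

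\section{Proof of Theorem~\ref{thm:lower}}

Raising $\ef$ only weakens Definition~\ref{def:daceei}, so we may assume that $\en\le\ef=\epsilon$. The notation of this appendix is independent of the previous one. We write bundles as sets and $p(\gd g)$ for the price of good $\gd g$.

Fix the constants $L=10^5$ and $B=25L$. For an integer $u\ge1$ chosen later, let
\[
U=\lfloor u/(10B\ef)\rfloor .
\]
The constant $\alpha$ is chosen last. For small $\alpha$, we have $U\ge100Lu$ and $10B\ef\le u/U\le20B\ef$. We pad each economy to $n$ agents with agents who can consume only $\mathbf 0$. We pad it to $m$ goods with goods of capacity $U$ that nobody can consume.

A \emph{static equilibrium} consists of prices and budgets in $[1-\eb,1]$ such that, when all $n$ agents receive their demands, consumption of each good $j$ is at most $(1+\frac u{2U})c^j$, and is at least $(1-\frac u{2U})c^j$ if its price is positive. For a good of capacity at most $2U$, the permitted error is at most $u$ units.

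\subsection{Step 1: Forcing an early decision}

All our economies contain the following \emph{core}. There are goods $\gd g_+$ and $\gd g_-$, goods $\gd f_+$ and $\gd f_-$ of capacity $U-2u$, and a good $\gd z$ of capacity $U+u$. For each $\sigma\in\{+,-\}$, there is a group of agents with ranking
\[
\{\gd g_\sigma,\gd f_\sigma,\gd z\}\succ\{\gd g_\sigma\}\succ\mathbf 0 .
\]
Nobody else can consume $\gd f_+$, $\gd f_-$ or $\gd z$. We say that the economy \emph{has sign $\sigma$} if
\begin{enumerate}[label=(S\arabic*)]
\item group $\sigma$ has exactly $U$ members;
\item each good $j$ has $c^j\ge U/2$, and at most $Bc^j$ agents can consume it;
\item every static equilibrium has $p(\gd g_\sigma)=0$ and $p(\gd g_{-\sigma})>1-\eb$.
\end{enumerate}

Let $k_1=\lceil\en n\rceil$, $\nu=k_1/n\in[\en,2\en]$ and $k_0=\lceil20uk_1/U\rceil\le k_1$. Then
\begin{equation}\label{eq:k0}
20\nu u\le k_0U/n\le80\en u .
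\end{equation}
The mechanism's \emph{guess} is $+$ if the first $k_0$ agents receive more units of $\gd f_+$ than of $\gd f_-$, and is $-$ otherwise. It depends only on the first $k_0$ reports and on the mechanism's randomness.

\begin{lemma}\label{lem:guess}
In an economy with sign $\sigma$,
\[
\Pr[\text{the guess is not }\sigma]\le\Pr[\text{the outcome is not a DACEEI}]+(2m+4)e^{-\en\ef u}.
\]
\end{lemma}

\begin{proof}
By Fact~\ref{f:chernoff}, each of the following $m+2$ events fails with probability at most $2e^{-\en u^2/(3U)}\le2e^{-\en\ef u}$:
\begin{itemize}
\item for each $j$, at most $4B\en c^j$ of the first $k_1$ agents can consume $j$;
\item at most $\nu(U+u)$ of the first $k_1$ agents are in group $\sigma$;
\item at least $10\nu u$ of the first $k_0$ agents are in group $\sigma$.
\end{itemize}
Suppose that they all hold and that the outcome is a DACEEI. If we replace the first $k_1$ bundles by demands at budget $1$, total consumption of $j$ changes by at most $4B\en c^j$. Since $\ef+4B\en\le u/(2U)$, we obtain a static equilibrium with the same prices.

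We claim that $p(\gd f_\sigma)>0$. Suppose not, and use (S3) in that static equilibrium. If $p(\gd z)\le1-\eb$, all $U$ members of group $\sigma$ take $\gd f_\sigma$, although at most $U-u$ units may be consumed. If $p(\gd z)>1-\eb$, group $-\sigma$ cannot afford its top bundle. Then $\gd z$ is consumed only with $\gd f_\sigma$, hence at most $U-u$ times, although its positive price requires $U$ units. This proves the claim.

Return to the actual outcome. By conditions (iii) and (iv) at time $k_1$, the first $k_1$ agents receive at least $\nu(U-3u)$ units of $\gd f_\sigma$ and at most $\nu(U+2u)$ units of $\gd z$. So they receive at most $5\nu u$ units of $\gd f_{-\sigma}$. Moreover, at most $4\nu u$ of them are in group $\sigma$ and lack $\gd f_\sigma$. Thus the first $k_0$ agents receive at least $6\nu u$ units of $\gd f_\sigma$, and the guess is $\sigma$.
\end{proof}

\subsection{Step 2: The logarithmic term}

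\begin{lemma}\label{lem:log}
There are capacities, all $\Omega(\log n/(\en\ef^3))$, for which every online mechanism fails with probability greater than $1/n$ on some profile.
\end{lemma}

\begin{proof}
Let $u=\lceil\alpha_1\log n/(\en\ef^2)\rceil$ for a small constant $\alpha_1$. Use the core alone, and give $\gd g_+$ and $\gd g_-$ capacity $U+2u$. In profile $\sigma$, group $\sigma$ has $U$ members and group $-\sigma$ has $U+4u$. These agents fit, since $U=O(\sqrt n\log n)$.

Profile $\sigma$ has sign $\sigma$. Indeed, at most $U$ units of $\gd g_\sigma$ can be consumed, so its price is zero. And if $p(\gd g_{-\sigma})\le1-\eb$, then $U+4u$ units of $\gd g_{-\sigma}$ are consumed, which is too many.

The arrival times of core agents have the same distribution in both profiles, and they are independent of the sequence of groups to which these agents belong. Let $s=\lfloor480\en u\rfloor\le U/2$. By \eqref{eq:k0} and Fact~\ref{f:chernoff}, at most $s$ core agents are among the first $k_0$, except with probability $2e^{-\en u}$.

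Given the groups of fewer than $s$ core agents, the probability that the next one is in group $+$ lies in $[1/5,4/5]$ under both profiles. The two values differ by at most $4u/U$. By the chain rule and the $\chi^2$ bound on divergence, the two distributions of the first $s$ groups have divergence at most $100s(u/U)^2=O(\en\ef^2u)$. This is at most $\frac14\log n$ for small $\alpha_1$.

By Fact~\ref{f:BH}, in one of the profiles the guess is wrong with probability at least $\frac14n^{-1/4}-2e^{-\en u}$. For small $\alpha$ we have $\en\ef u\ge3\log n$. By Lemma~\ref{lem:guess}, the mechanism then fails with probability at least $\frac14n^{-1/4}-(2m+6)n^{-3}>1/n$.
\end{proof}

\subsection{Step 3: A map with a hidden fixed point}

In this step and the next, $\|\cdot\|$ is the maximum norm and $\delta=1/50$. Let $\ell\ge2$ be an integer, $V=2^\ell$ and $d=100\ell$. Fix $\ba_0,\dots,\ba_V\in\{\pm1\}^d$ such that $\ba_v$ has first coordinate $(-1)^v$, and any four of the vectors show all $16$ sign patterns among their coordinates. A random choice of the other coordinates works with positive probability, because $16(V+1)^4(15/16)^{d-1}<1$. Consequently,
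\begin{equation}\label{eq:l1}
\Big\|\sum_v\theta_v\ba_v\Big\|=\sum_v|\theta_v|\qquad\text{whenever at most four $\theta_v$ are nonzero.}
\end{equation}

A \emph{route} is an ordering $0=v_0,v_1,\dots,v_V$ of $\{0,\dots,V\}$. Its \emph{edges} are the ordered pairs $(v_{k-1},v_k)$, and its \emph{sign} is that of $(-1)^{v_V}$. Let $\gamma$ be the piecewise linear curve with $\gamma(k)=\ba_{v_k}$, extended as a constant on each side of $[0,V]$. Applying \eqref{eq:l1} to points on equal, adjacent and disjoint segments gives
\begin{equation}\label{eq:curve}
\min\{|t-t'|,2\}\le\|\gamma(t)-\gamma(t')\|\le2|t-t'|\qquad\text{for }t,t'\in[0,V].
\end{equation}

For $\q\in[-1,1]^d$, let $r=r(\q)$ be the distance from $\q$ to the curve. Call $t\in[0,V]$ \emph{admissible} for $\q$ if $\|\q-\gamma(t)\|\le1/2$. When $r\le4\delta$, define
\[
\phi(\q)=\min\{t+2\|\q-\gamma(t)\|:\ t\text{ admissible}\}.
\]
Let $\gamma(t_0)$, with $t_0\in[0,V]$, be a nearest point to $\q$. By \eqref{eq:curve}, every admissible $t$ has $|t-t_0|\le\|\q-\gamma(t)\|+r$. It follows that
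\begin{equation}\label{eq:phi}
t_0\le\phi(\q)\le t_0+2r,
\end{equation}
and that a minimizing $t$ has $\|\q-\gamma(t)\|\le3r$. This $t$ remains admissible for all $\q'$ within $\delta$ of $\q$. So $|\phi(\q)-\phi(\q')|\le2\|\q-\q'\|$ for such pairs in the domain of $\phi$.

Let $\omega(r)$ equal $1$ for $r\le\delta$ and $-1$ for $r\ge2\delta$. Let $\mu(r)$ equal $0$ for $r\le2\delta$ and $1$ for $r\ge3\delta$. Interpolate both linearly. Define $F(\q)=\ba_0$ if $r\ge3\delta$, and otherwise
\begin{equation}\label{eq:F}
F(\q)=(1-\mu(r))\,\gamma\big(\phi(\q)+\omega(r)\big)+\mu(r)\,\ba_0 .
\end{equation}
Then $F$ maps $[-1,1]^d$ to itself.

We also need a version of $F$ for an agent who knows only a subset $E$ of the edges. The maximal paths in $E$ give curves that are at distance $2$ from each other. If $\q$ is at distance less than $3\delta$ from one of them, define $F_E(\q)$ by \eqref{eq:F}, with that curve in place of $\gamma$ and the same $\ba_0$. Otherwise let $F_E(\q)=\ba_0$. The map $F_E$ depends on $E$ alone, and not on the rest of the route.

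\begin{lemma}\label{lem:map}
For every route and every $\q\in[-1,1]^d$:
\begin{enumerate}[label=(\alph*)]
\item if $\|\q'-\q\|\le\delta$, then $\|F(\q')-F(\q)\|\le304\|\q'-\q\|$;
\item if $\|F(\q)-\q\|<\delta$, then $\|\q-\ba_{v_V}\|<\delta$;
\item there is a set of at most six edges such that, whenever $E$ contains them, $F_E(\q')=F(\q')$ for all $\q'$ within $\delta$ of $\q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Either both points have $r\ge3\delta$, or both have $r\le4\delta$. In the first case both values are $\ba_0$. In the second, \eqref{eq:F} holds at both points and gives the constant $2(2+2/\delta)+2/\delta=304$.

(b) Let $t_0$ be as above. By \eqref{eq:F} and \eqref{eq:phi}, $F(\q)$ lies on the curve unless $2\delta<r<3\delta$ and $t_0\ge1$. We first exclude this case. Choose the integer $k\ge1$ with $-2/3<t_0-k\le1/3$. The coefficient of $\ba_{v_k}$ in $\gamma(t_0)$ is $1-|t_0-k|$. In the point $(1-\mu)\gamma(t_0-1)+\mu\ba_0$, it is at most $\max\{t_0-k,0\}$. By \eqref{eq:l1}, these two points are at least $1/3$ apart. The first is within $3\delta$ of $\q$, and by \eqref{eq:phi} the second is within $12\delta$ of $F(\q)$. So $\|F(\q)-\q\|\ge1/3-15\delta>\delta$.

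Hence $F(\q)$ is on the curve, and $r\le\|F(\q)-\q\|<\delta$. Then $F(\q)=\gamma(t')$ with $t'=\min\{\phi(\q)+1,V\}$. By \eqref{eq:curve}, $|t'-t_0|<2\delta$. Since $\phi(\q)\ge t_0$, this forces $t'=V$, so $F(\q)=\ba_{v_V}$.

(c) Both maps equal $\ba_0$ at any $\q'$ with $r(\q')\ge3\delta$. So we may assume $r(\q')<3\delta$ and $r(\q)<4\delta$. Take the at most six edges whose parameter intervals meet $[t_0-2,t_0+2]$. By \eqref{eq:curve}, every $t$ admissible for $\q'$ has $|t-t_0|\le1/2+5\delta$. By \eqref{eq:phi}, $|\phi(\q')+\omega-t_0|\le3/2+11\delta<2$. So \eqref{eq:F} uses only the chosen edges. Its value is unchanged when the parameter is shifted, which proves (c).
\end{proof}

\subsection{Step 4: Embedding the map in a market}

Let $R=12Lu$. Fix a route and subsets $E_1,\dots,E_R$ of its edges. The economy consists of the core, with $U$ agents in each group, and three further parts.

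\paragraph{Switches.} A \emph{switch with threshold $\theta\in[0,2R]$} has a \emph{gate} good $\gd g$ of capacity $U+2R$, and $24L+2$ \emph{relay} goods of capacity $U+\theta+u$. For each relay good $\gd o$ there are $U$ agents with ranking $\{\gd o,\gd h\}\succ\{\gd g\}\succ\mathbf 0$, where $\gd h$ is a common good described below.

Two switches have threshold $0$ and have the core goods $\gd g_+$ and $\gd g_-$ as their gates. In addition, for each coordinate $j\in\{1,\dots,d\}$ and each level $l\in\{0,\dots,L\}$, there are two \emph{up-switches} with threshold $(12l+6)u$ and two \emph{down-switches} with threshold $(12(L-l)+6)u$. Each of these has a new gate $\gd g$, and $U$ more agents with ranking $\{\gd g\}\succ\mathbf 0$. For $\gd g_+$ and $\gd g_-$, the core groups play the role of these $U$ agents.

\paragraph{Price anchor.} Let $K$ be ten times the total number of relay goods. The good $\gd h$ has capacity $KU$, and goods $\gd w_1,\dots,\gd w_K$ have capacity $2U$ each. For each $k$, there are $3U$ agents whose only nonempty feasible bundle is $\{\gd h,\gd w_k\}$. Another $3U$ agents want only $\{\gd w_1,\dots,\gd w_K\}$.

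\paragraph{Readers.} There are $R$ readers. Identify level $l$ with the number $-1+2l/L$, so that vectors of levels form a grid in $[-1,1]^d$. Reader $i$ has one nonempty feasible bundle for each grid point $\q$, ranked according to a fixed order of the grid. A reader \emph{presses} a switch by consuming all its relay goods. The bundle for $\q$ consists of
\begin{itemize}
\item for each $j$, the gates of the four switches of coordinate $j$ and level $q^j$;
\item for each $j$, the relay goods of all up-switches of coordinate $j$ if $F^j_{E_i}(\q)>q^j$ (she \emph{votes up}), and those of all its down-switches otherwise (she \emph{votes down});
\item the relay goods of the switch of $\gd g_-$ if $q^1>0$, and those of the switch of $\gd g_+$ otherwise.
\end{itemize}

The economy has $\Theta(\ell)$ goods and $O(\ell U)$ agents before padding. Its capacities do not depend on the route, and reader $i$'s type depends only on $E_i$. We assume for now that it fits within $m$ goods and $n$ agents. Then $\eb<1/m\le1/(K+1)$.

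\begin{lemma}\label{lem:switch}
In every static equilibrium, the relay goods cost at most $1/5$ in total. If $y$ readers press a switch with threshold $\theta$, then its gate has price $0$ when $y\le\theta$, and price above $1-\eb$ when $y\ge\theta+3u$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:anchor}
1-2/K\le p(\gd h)\le1-\eb .
\end{equation}
No anchor group can be served in full, so each anchor bundle costs more than $1-\eb$. Let $x_k$ agents receive $\{\gd h,\gd w_k\}$, and let $x_0$ agents receive $\{\gd w_1,\dots,\gd w_K\}$.

If $x_0>0$, then some $p(\gd w_k)\le1/K$. If $x_0=0$, the capacity of $\gd h$ gives a $k\ge1$ with $x_k\le U+u$, and then $p(\gd w_k)=0$. Either way $p(\gd h)>1-\eb-1/K\ge1-2/K$.

Now suppose that $p(\gd h)>1-\eb$. Some $k$ has $p(\gd w_k)>(1-\eb)/K\ge\eb$. Then $x_k=0$, so $x_0\ge2U-u$, and so each of $x_1,\dots,x_K$ is at most $2u$. Consumption of $\gd h$ is then at most $2Ku+KU/10$, which is too little for a positive price. This proves \eqref{eq:anchor}.

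Consider a relay good $\gd o$, and let $x$ of its $U$ agents receive $\{\gd o,\gd h\}$. If $p(\gd o)=0$, then $x=U$ by \eqref{eq:anchor}. If $p(\gd o)>0$, then $x\ge U+\theta-y>0$, so $p(\gd o)\le2/K$. There are $K/10$ relay goods, which gives the first claim.

If $y\le\theta$, both cases give $x=U$. The gate is then consumed at most $U+R<U+2R-u$ times, so its price is zero. If $y\ge\theta+3u$, then $x\le U+\theta+2u-y\le U-u$ for each relay good of the switch. At a price of at most $1-\eb$, the gate would be consumed at least $U+(24L+2)u=U+2R+2u$ times, which is too many.
\end{proof}

\begin{lemma}\label{lem:sign}
If each edge of the route is missing from at most $u/2$ of the sets $E_i$, then the economy has the sign of the route.
\end{lemma}

\begin{proof}
Conditions (S1) and (S2) hold by construction. For (S3), fix a static equilibrium and a coordinate $j$. Let $y$ readers vote up on $j$, so that at most $R-y$ vote down. For a level $l$ nearest to $y/(12u)$, none of the four thresholds is exceeded, so the four gates are free by Lemma~\ref{lem:switch}. This holds for every $j$, so each reader can afford some grid point. Hence all readers choose one, and exactly $R-y$ vote down on $j$.

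If $|y-12ul|\ge9u$, then two gates of level $l$ each cost more than $1/2$, and no reader uses that level. This has two consequences. First, the points chosen by the readers are within $2/L$ of each other. Second, if all but at most $3u$ readers vote up on $j$, then all readers have $q^j=1$; if all but at most $3u$ vote down, then all have $q^j=-1$.

Let $\q$ be any reader's point, and suppose that $F^j(\q)-q^j\ge\delta$ for some $j$. By Lemma~\ref{lem:map}(c), all but at most $3u$ readers $i$ have $F_{E_i}=F$ at their own points. These readers vote up on $j$ by Lemma~\ref{lem:map}(a), because $305\cdot2/L<\delta$. So $q^j=1$, which contradicts $F^j(\q)\le1$. The case $F^j(\q)-q^j\le-\delta$ is symmetric.

By Lemma~\ref{lem:map}(b), every reader's point is therefore within $\delta$ of $\ba_{v_V}$. Its first coordinate has the sign $\sigma$ of the route. So all readers press the switch of $\gd g_{-\sigma}$ and none presses that of $\gd g_\sigma$. Lemma~\ref{lem:switch} now gives (S3).
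\end{proof}

\subsection{Step 5: The linear term}

\begin{lemma}\label{lem:linear}
If $m\ge1/\alpha$, there are capacities, all $\Omega(m/(\en\ef^2))$, for which every online mechanism fails with probability greater than $1/5$ on some profile.
\end{lemma}

\begin{proof}
Take the largest $\ell$ for which the economy of Step 4 has at most $m$ goods, so that $\ell=\Theta(m)$. Let $u=\lceil\alpha_2\ell/(\en\ef)\rceil$ for a small constant $\alpha_2$. The number of agents is $O(m^2/(\en\ef^2))$, which is at most $n$ for small $\alpha$.

Draw the route uniformly at random. Form each $E_i$ by omitting each edge independently with probability $\zeta=1/(48L)$. Since $\zeta R=u/4$, the hypothesis of Lemma~\ref{lem:sign} fails with probability at most $2Ve^{-u/12}$. For small $\alpha$, this and the error term in Lemma~\ref{lem:guess} are each at most $0.01$.

Call a reader \emph{early} if she is among the first $k_0$ arrivals. Call an edge \emph{unseen} if all early readers omit it. By \eqref{eq:k0}, the expected number of early readers is $O(\en\ef u)=O(\alpha_2\ell)$. By Markov's inequality, for small $\alpha_2$ there are at most $\log V/(2\log(1/\zeta))$ of them with probability at least $0.99$. Fix such an arrival order, and fix the mechanism's randomness. The guess is now a function of the sets $E_i$ of the early readers.

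Each position on the route holds an unseen edge with probability at least $V^{-1/2}$, independently of the other positions and of the route. As $V$ is large, at least two edges are unseen with probability at least $0.99$. Let $(v_{k-1},v_k)$ and $(v_{k'-1},v_{k'})$, with $k<k'$, be the last two. Exchange the two final pieces of the route to obtain
\[
v_0,\dots,v_{k-1},\quad v_{k'},\dots,v_V,\quad v_k,\dots,v_{k'-1}.
\]
The new route contains all the edges known to early readers, and its last two unseen edges are the two new junctions. So the exchange is an involution on pairs consisting of a route and the early readers' sets. It leaves those sets unchanged, and hence also the guess. It preserves probability, since a pair has probability $\frac1{V!}\prod_{i\text{ early}}(1-\zeta)^{|E_i|}\zeta^{V-|E_i|}$.

Given the unseen positions, $v_V$ and $v_{k'-1}$ are uniformly random distinct elements of $\{1,\dots,V\}$. They have opposite parities with probability at least $1/2$. The exchange preserves this event and reverses the sign of the route on it. So, given this event, the guess differs from the sign of the route with probability exactly $1/2$.

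Overall, the guess differs from the sign of the route with probability at least $0.99^2/4>0.24$. By Lemmas~\ref{lem:guess} and~\ref{lem:sign}, the mechanism fails with probability at least $0.22$ on average over the profiles, and hence on one of them.
\end{proof}

To finish the proof of Theorem~\ref{thm:lower}, apply Lemma~\ref{lem:log} if $m\le(\log n)/\ef$. Otherwise $m\ge1/\alpha$, and Lemma~\ref{lem:linear} applies. In each case the lemma supplies the larger of the two terms in the theorem, which is at least half their sum. The last sentence of the theorem is Lemma~\ref{lem:linear}.\qed

\end{document}
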